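\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Dom}{\operatorname{Dom}}

\title{A short proof that analytic discs need not obstruct\\
compactness of the $\bar\partial$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Yuan and Zhang recently found a smoothly bounded pseudoconvex complete
Reinhardt domain in $\mathbb C^3$ that has a compact $\bar\partial$-Neumann
operator $N_1$ and an analytic disc in its boundary. We give a short proof of
their theorem. Our domain is defined by a closed formula, and compactness
follows from the unweighted Morrey--Kohn identity and an elementary inequality
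on a disc in the plane.
\end{abstract}

\section{Introduction}

On a bounded pseudoconvex domain $\Omega\subset\mathbb C^n$, the operator
$\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ on square-integrable
$(0,1)$-forms has a bounded inverse $N_1$, the $\bar\partial$-Neumann operator;
see \cite{CS01,S10}. Write
\[
 \mathcal D=\Dom\bar\partial\cap\Dom\bar\partial^*\subset L^2_{(0,1)}(\Omega),
 \qquad Q(f)=\|\bar\partial f\|^2+\|\bar\partial^*f\|^2 .
\]
Then $N_1$ is compact if and only if $\mathcal D$, with the graph norm, embeds
compactly in $L^2_{(0,1)}(\Omega)$ \cite[Lemma 1]{FS01}. Much of the interest
in this property comes from the theorem of Kohn and Nirenberg \cite{KN65} that
it implies global regularity when $b\Omega$ is smooth.

The best known sufficient conditions for compactness are Catlin's Property
$(P_1)$ \cite{C84} and McNeal's Property $(\tilde P_1)$ \cite{M02}. Let
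$\mathcal L_\lambda(\xi)=\sum_{j,k}\lambda_{z_j\bar z_k}\xi_j\bar\xi_k$ denote
the complex Hessian of $\lambda$. Both properties ask that for each $M>0$ there
be a neighborhood $U$ of $b\Omega$ and a real function
$\lambda\in C^2(U\cap\Omega)$ with $\mathcal L_\lambda(\xi)\ge M|\xi|^2$. In
addition, $(P_1)$ asks that $0\le\lambda\le1$, and $(\tilde P_1)$ asks that
\begin{equation}\label{eq:selfbounded}
 |\partial\lambda(\xi)|^2\le C\,\mathcal L_\lambda(\xi)
\end{equation}
with $C$ independent of $M$. These are the formulations in \cite{S06}. They are
implied by the versions in which $\lambda$ is $C^2$ up to or across the
boundary.

Neither property can hold if $b\Omega$ contains an analytic disc, and in many
cases a disc rules out compactness as well. This is so for convex domains
\cite{FS98} and for Lipschitz domains in $\mathbb C^2$
\cite[Proposition 9]{FS01}. For smooth domains, \c{S}ahuto\u{g}lu and Straube
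\cite{SS06} proved it when the Levi form has a one-dimensional kernel at a
point of the disc, and Dall'Ara \cite{D18} proved it in $\mathbb C^3$ when such
a point has finite regular D'Angelo $2$-type. For smooth complete Hartogs
domains in $\mathbb C^2$, Christ and Fu \cite{CF05} showed that compactness
even forces $(P_1)$.

Whether a disc always rules out compactness on a smooth domain was left open in
\cite{FS01,SS06,S06}. Wang, Yuan and Zhang \cite{WYZ26} showed that it does
not. Their domain is built from an infinite series, whose Hessian they estimate
by locating the dominant terms. They then establish spectral gaps for a
sequence of weighted problems, combine these with subelliptic estimates to prove
compactness of the complex Green operator on $b\Omega$, and pass to $N_1$ by a
theorem of Raich and Straube \cite{RS08}.

Our aim is to give a short proof of their result. We keep two ideas from
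\cite{WYZ26}. The first is the design of the defining function: it combines
$|u|^2$, a convex cutoff, and a potential $\Phi(z,w)$ that is flat on
$\{w=0\}$ and whose Hessian exceeds $|w\Phi_w|$ by a factor tending to infinity
as $w\to0$ \cite[Lemma 3.2]{WYZ26}. The second is radial integration of the
Fourier modes in $w$, treated according to their sign
\cite[Lemma 3.5]{WYZ26}; our Lemma~\ref{lem:disc} is an unweighted relative of
that argument.

Two changes produce the simplification. We take $\Phi$ to be a function of
$|z|^2-2\log\log(1/|w|)$, whose second term is the familiar potential of the
Poincar\'e metric on the punctured disc. The Hessian estimate then reduces to
the chain rule. We also slice $\Omega$ itself into discs in the $w$-direction.
On a slice of radius $r$, the Levi term of the Morrey--Kohn identity controls
the boundary values of a form with weight $r\log(1/r)$, while weight $r$ is
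enough to control its $L^2$ norm. The spare logarithm gives compactness.
Weighted spaces, subelliptic estimates and the boundary complex are not needed.
Apart from the criterion in the first paragraph, we quote only the Morrey--Kohn
identity, the accompanying density lemma, and Rellich's lemma.

\begin{theorem}[Wang--Yuan--Zhang]\label{thm:main}
There is a smoothly bounded pseudoconvex complete Reinhardt domain
$\Omega\Subset\mathbb C^3$ with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N_1$ is a compact operator on $L^2_{(0,1)}(\Omega)$;
\item $b\Omega$ contains a nonconstant analytic disc;
\item $b\Omega$ has neither Property $(P_1)$ nor Property $(\tilde P_1)$.
\end{enumerate}
\end{theorem}

\section{Construction of the domain}

For $z\in\mathbb C$ and $0<|w|<1$, put
\[
 \ell=\log\frac1{|w|},\qquad
 \Phi(z,w)=\exp\bigl(1-e^{-|z|^2}\ell^2\bigr),\qquad \Phi(z,0)=0 .
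\]

\begin{lemma}\label{lem:potential}
The function $\Phi$ is smooth on $\mathbb C\times\{|w|<1\}$ and vanishes to
infinite order on $\{w=0\}$. Wherever $0<\Phi\le1$, we have $|w|\le1/e$, and
the quantity $m=|w|\,\ell\,|\Phi_w|$ satisfies
\[
 0<m\le1,\qquad \mathcal L_\Phi(\xi)\ge m|\xi|^2\quad(\xi\in\mathbb C^2).
\]
\end{lemma}

\begin{proof}
For $w\ne0$, each derivative of $\Phi$ is the product of $\Phi$ and a
polynomial in $z$, $\bar z$, $e^{-|z|^2}$, $\ell$, $1/w$ and $1/\bar w$. For
every $k$ we have $\Phi=O(e^{-k\ell})=O(|w|^k)$ as $w\to0$, locally uniformly
in $z$. The same therefore holds for all derivatives, which proves the first
assertion.

For $w\neq0$, let
\[
 x=e^{-|z|^2}\ell^2,\qquad v=-\log x=|z|^2-2\log\ell,\qquad
 h(t)=\exp(1-e^{-t}),
\]
so that $\Phi=e^{1-x}=h(v)$. If $\Phi\le1$, then $x\ge1$. Hence $\ell\ge1$,
that is, $|w|\le1/e$, and
\[
 h'(v)=xe^{1-x}\in(0,1],\qquad h''(v)=x(x-1)e^{1-x}\ge0 .
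\]
From $\ell_w=-1/(2w)$ and $|w|\ell\le1/e$ we get
\[
 v_w=\frac1{w\ell},\qquad v_{z\bar z}=1,\qquad v_{z\bar w}=0,\qquad
 v_{w\bar w}=\frac1{2|w|^2\ell^2}\ge1 .
\]
The first formula shows that $m=h'(v)$. The others give
\[
 \mathcal L_\Phi(\xi)=h'(v)\,\mathcal L_v(\xi)+h''(v)\,|\partial v(\xi)|^2
 \ge m|\xi|^2. \qedhere
\]
\end{proof}

Let $\chi(t)=0$ for $t\le1$ and $\chi(t)=(t-1)e^{-1/(t-1)}$ for $t>1$. This
function is smooth and convex, has $\chi'>0$ on $(1,\infty)$, and tends to
infinity as $t\to\infty$. On $X=\{(z,w,u)\in\mathbb C^3:|w|<1\}$ define
\[
 \rho(z,w,u)=|u|^2+\chi(|z|^2)+\Phi(z,w)-1,\qquad
 \Omega=\{p\in X:\rho(p)<0\}.
\]

\begin{proposition}\label{prop:domain}
The set $\Omega$ is a smoothly bounded pseudoconvex complete Reinhardt domain
with defining function $\rho$. On $b\Omega\setminus\{w=0\}$,
\begin{equation}\label{eq:levi}
 \mathcal L_\rho(\xi)\ge |w|\,\ell\,|\rho_w|\,|\xi|^2
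 \qquad(\xi\in\mathbb C^3).
\end{equation}
\end{proposition}

\begin{proof}
On $\{\rho\le0\}$, each of $|u|^2$, $\chi(|z|^2)$ and $\Phi$ is at most $1$.
Thus $z$ and $u$ are bounded there and $|w|\le1/e$, so this set is a compact
subset of $X$. The function $\rho$ depends only on $|z|,|w|,|u|$, is
nondecreasing in each of them, and equals $-1$ at the origin. Hence $\Omega$ is
a bounded complete Reinhardt open set, and in particular it is connected.

Suppose that $\rho=0$. If $u\ne0$, then $\rho_u\ne0$. If $w\ne0$, then
$\rho_w=\Phi_w\ne0$ by Lemma~\ref{lem:potential}. If $u=w=0$, then
$\chi(|z|^2)=1$, so $\rho_z=\chi'(|z|^2)\bar z\ne0$. Therefore $b\Omega$ is
smooth and $\rho$ is a defining function.

Since $\chi(|z|^2)$ is convex,
$\mathcal L_\rho(\xi)\ge\mathcal L_\Phi(\xi_1,\xi_2)+|\xi_3|^2$. At a boundary
point with $w\ne0$, Lemma~\ref{lem:potential} bounds the right side below by
$m|\xi|^2$, which is \eqref{eq:levi}. Where $w=0$, the right side equals
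$|\xi_3|^2\ge0$. So $\Omega$ is pseudoconvex.
\end{proof}

\begin{proposition}\label{prop:disc}
The disc $\{(\zeta,0,1):|\zeta|<1\}$ lies in $b\Omega$, and $b\Omega$ has
neither Property $(P_1)$ nor Property $(\tilde P_1)$.
\end{proposition}

The second assertion follows from a standard argument
\cite[Section 2.2]{S06}, which we include.

\begin{proof}
For $|\zeta|\le1$ and real $a$ we have $\rho(\zeta,0,a)=a^2-1$. Taking $a=1$
gives the first assertion. Property $(P_1)$ implies $(\tilde P_1)$, with $C=e$,
on replacing $\lambda$ by $e^\lambda$. So suppose that $(\tilde P_1)$ holds,
and fix a nonzero real function $\beta\in C_c^\infty(\{|\zeta|<1\})$. Given
$M$, take the corresponding $U$ and $\lambda$. For $a<1$ close to $1$, the
function $\mu(\zeta)=\lambda(\zeta,0,a)$ is defined for $|\zeta|\le1$.
Integration by parts and \eqref{eq:selfbounded} give
\[
 I:=\int\beta^2\mu_{\zeta\bar\zeta}\,dA
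 =-2\int\beta\beta_{\bar\zeta}\,\mu_\zeta\,dA
 \le2\|\beta_{\bar\zeta}\|\,(CI)^{1/2}.
\]
Thus $M\|\beta\|^2\le I\le4C\|\beta_{\bar\zeta}\|^2$, which is impossible for
large $M$.
\end{proof}

\section{Compactness of the operator $N_1$}

\subsection{Estimates near the boundary}

We begin in one variable. Arc length is denoted by $ds$ and area by $dA$.

\begin{lemma}\label{lem:disc}
If $g$ is smooth on $\{|w|\le r\}$ and $0<t\le r$, then
\[
 \int_{|w|=t}|g|^2\,ds\le\int_{|w|=r}|g|^2\,ds
 +4r\int_{|w|<r}|g_{\bar w}|^2\,dA .
\]
\end{lemma}

\begin{proof}
Write $g(te^{i\theta})=\sum_{k\in\mathbb Z}a_k(t)e^{ik\theta}$. Then
$2g_{\bar w}=\sum_kb_k(t)e^{i(k+1)\theta}$ with $b_k=a_k'-ka_k/t$, and
\[
 \bigl(t|a_k|^2\bigr)'=(2k+1)|a_k|^2+2t\operatorname{Re}(b_k\bar a_k).
\]
The last term has modulus at most $|a_k|^2+rt|b_k|^2$. For $k\ge0$ the
derivative is therefore at least $-rt|b_k|^2$, and we integrate from $t$ to
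$r$. For $k<0$ it is at most $rt|b_k|^2$, and we integrate from $0$ to $t$.
Either way,
\[
 t|a_k(t)|^2\le r|a_k(r)|^2+r\int_0^r|b_k(\tau)|^2\,\tau\,d\tau .
\]
Multiply by $2\pi$, sum over $k$, and apply Parseval's identity.
\end{proof}

Write $(z_1,z_2,z_3)=(z,w,u)$, and identify a form $f=\sum f_j\,d\bar z_j$ with
its vector of coefficients. The forms in $\mathcal D$ that are smooth on
$\overline\Omega$ are dense in $\mathcal D$ in the graph norm, and they satisfy
the Morrey--Kohn identity
\begin{equation}\label{eq:MK}
 Q(f)=\sum_{k=1}^3\|f_{\bar z_k}\|^2
 +\int_{b\Omega}\mathcal L_\rho(f)\,\frac{d\sigma}{|\nabla\rho|} .
\end{equation}
Here derivatives act on coefficients and $d\sigma$ is surface measure. Both
facts hold on every smoothly bounded domain
\cite[Proposition 4.3.1 and Lemma 4.3.2]{CS01}.

Let $B=\{(z,u):|u|^2+\chi(|z|^2)<1\}$. Solving $\rho<0$ for $|w|$, we find that
$\Omega$ is the set where $(z,u)\in B$ and $|w|<r(z,u)$, with
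\[
 r(z,u)=\exp\Bigl(-e^{|z|^2/2}
 \sqrt{1-\log\bigl(1-|u|^2-\chi(|z|^2)\bigr)}\,\Bigr).
\]
The radius $r$ is smooth on $B$, takes values in $(0,1/e]$, and tends to $0$ at
$bB$. Consequently
\[
 K_\delta=\{(z,w,u):(z,u)\in B,\ |w|\le r(z,u)-\delta\}
\]
is a compact subset of $\Omega$ for every $\delta>0$.

\begin{proposition}\label{prop:collar}
For $0<\delta<1/e$ and $f\in\mathcal D$,
\[
 \int_{\Omega\setminus K_\delta}|f|^2\,dV\le\frac{2\,Q(f)}{\log(1/\delta)} .
\]
\end{proposition}

\begin{proof}
By density we may assume that $f$ is smooth on $\overline\Omega$. The
hypersurface $b\Omega\setminus\{w=0\}$ is the union of the circles
$|w|=r(z,u)$ over $B$, and on it
\[
 d\sigma=\sqrt{1+|\nabla r|^2}\;ds\,dV(z,u),\qquad
 |\nabla\rho|=2|\rho_w|\sqrt{1+|\nabla r|^2}.
\]
The second formula holds because $\rho$ and $|w|-r$ both define this
hypersurface, and their derivatives with respect to $|w|$ are $2|\rho_w|$ and
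$1$. When we insert \eqref{eq:levi} into \eqref{eq:MK}, the factor $|\rho_w|$
therefore cancels, leaving
\begin{equation}\label{eq:sliced}
 \int_B\left(r\log\frac1r\int_{|w|=r}|f|^2\,ds
 +2\int_{|w|<r}|f_{\bar w}|^2\,dA\right)dV(z,u)\le2\,Q(f).
\end{equation}

Fix $(z,u)\in B$. The slice of $\Omega\setminus K_\delta$ over this point is
$S=\{w:r-\delta<|w|<r\}$, which is the whole disc if $r<\delta$. Apply
Lemma~\ref{lem:disc} to each coefficient of $f$ and integrate over
$\max(0,r-\delta)<t<r$ to obtain
\[
 \int_S|f|^2\,dA\le\min(\delta,r)
 \left(\int_{|w|=r}|f|^2\,ds+4r\int_{|w|<r}|f_{\bar w}|^2\,dA\right).
\]
Next,
\[
 \min(\delta,r)\log\frac1\delta\le r\log\frac1r .
\]
For $r\le\delta$ this is immediate, and for $r>\delta$ it holds because
$t\log(1/t)$ increases on $(0,1/e]$. Since also $4r^2\log(1/r)\le4e^{-2}<2$,
the quantity $\log(1/\delta)\int_S|f|^2\,dA$ is at most the expression in
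parentheses in \eqref{eq:sliced}. Integration over $B$ finishes the proof.
\end{proof}

\subsection{Compactness}

The passage from an estimate near the boundary to compactness is standard;
compare \cite{C84,H11}.

\begin{proposition}\label{prop:compact}
The operator $N_1$ is compact on $L^2_{(0,1)}(\Omega)$.
\end{proposition}

\begin{proof}
For $0<\delta<1/e$, choose $\psi_\delta\in C_c^\infty(\Omega)$ with
$0\le\psi_\delta\le1$ and $\psi_\delta=1$ on $K_\delta$. For
$g\in C_c^\infty(\Omega)$, integration by parts gives
$\|\nabla g\|^2=4\sum_k\|g_{\bar z_k}\|^2$. Since the boundary term in
\eqref{eq:MK} is nonnegative, it follows that
\[
 \|\nabla(\psi_\delta f)\|^2\le C_\delta\bigl(Q(f)+\|f\|^2\bigr),
\]
first for smooth $f\in\mathcal D$ and then, by density, for all
$f\in\mathcal D$. By Rellich's lemma, $f\mapsto\psi_\delta f$ is a compact
operator from $\mathcal D$ to $L^2_{(0,1)}(\Omega)$. By
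Proposition~\ref{prop:collar},
\[
 \|f-\psi_\delta f\|^2\le\frac{2\,Q(f)}{\log(1/\delta)},
\]
so these operators converge in norm to the inclusion
$\mathcal D\to L^2_{(0,1)}(\Omega)$ as $\delta\to0$. The inclusion is therefore
compact, and so is $N_1$.
\end{proof}

Propositions \ref{prop:domain}, \ref{prop:disc} and \ref{prop:compact} together
prove Theorem~\ref{thm:main}.

\end{document}
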